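\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\suppr}{supp_r}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the classification of small cocycles\\ of determinantal hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mathcal{T}_n$ be the $2$-dimensional determinantal hypertree with vertex set $[n]$. M\'esz\'aros determined which graphs on fewer than $c\log n$ vertices can typically occur as components of the support of a cocycle in $Z^1(\mathcal{T}_n,\mathbb{F}_p)$. None occur for odd $p$. For $p=2$, only certain unicyclic graphs occur, and each fixed one does so with probability bounded away from zero. We give a short proof of these results. One dimension count handles the components with at most one cycle, for all primes at once, and one union bound excludes the others. The existence part needs no explicit construction of complexes, and it gives a lower bound that does not depend on the maximum degree.
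\end{abstract}

\section{Introduction}

Hypertrees play the role of spanning trees among simplicial complexes. In this paper, a \emph{hypertree} is a $2$-dimensional complex $\mathcal{T}$ on $[n]=\{1,\dots,n\}$ which contains every edge, has $\binom{n-1}{2}$ triangular faces, and has finite $H_1(\mathcal{T},\mathbb{Z})$. By a theorem of Kalai~\cite{kalai}, the formula
\begin{equation}\label{measure}
\mathbb{P}(\mathcal{T}_n=\mathcal{T})=\frac{|H_1(\mathcal{T},\mathbb{Z})|^2}{n^{\binom{n-2}{2}}}
\end{equation}
defines a probability measure on hypertrees. The random complex $\mathcal{T}_n$ is the \emph{determinantal hypertree}. It belongs to the family of random complexes studied by Lyons~\cite{lyons09}. Kahle and Newman~\cite{KN} investigated its fundamental group, Vander Werf~\cite{werf} described its links, and M\'esz\'aros found its local limit~\cite{Mlocal} and the growth rate of its torsion~\cite{Mgrowth}.

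A conjecture from~\cite{KN} predicts a Cohen--Lenstra limit law for the Sylow $p$-subgroup of $H_1(\mathcal{T}_n,\mathbb{Z})$. M\'esz\'aros~\cite{M24} refuted it for $p=2$ by finding cocycles supported on unions of pentagons, and Jung~\cite{jung} has recently proved it for odd $p$. In between, M\'esz\'aros~\cite{M26} classified the small graphs that support cocycles. Our aim is to give a simpler proof of this classification.

We use the terminology of~\cite{M26}. A \emph{nice unicyclic graph} (NUG) is a connected graph with exactly one cycle, such that this cycle is odd and no vertex of degree $2$ lies on a cycle of length~$3$. For a $1$-cochain $f$, let $\supp(f)$ be the set of edges on which $f$ does not vanish, and let $\suppr(f)$ be the graph formed by these edges and their endpoints. Logarithms are natural.

\begin{theorem}\label{thm1}
With probability tending to $1$ as $n\to\infty$, the following holds simultaneously for all primes $p$ and all $f\in Z^1(\mathcal{T}_n,\mathbb{F}_p)$.
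\begin{enumerate}[(a)]
\item If $p$ is odd, then $\suppr(f)$ has no component with fewer than $\frac15\log n$ vertices.
\item If $p=2$, then every component of $\suppr(f)$ with fewer than $\frac15\log n$ vertices is a NUG.
\end{enumerate}
\end{theorem}

Conversely, every graph permitted by part (b) does appear.

\begin{theorem}\label{thm2}
Fix a graph $G$ on $m\ge 1$ vertices whose components are NUGs. If $n$ is sufficiently large, then
\[
\mathbb{P}\big(\suppr(f)\cong G\text{ for some }f\in Z^1(\mathcal{T}_n,\mathbb{F}_2)\big)\ge \frac{e^{-5m}}{(3(m+3))^m}.
\]
\end{theorem}

These are Theorems 1 and 2 of~\cite{M26} in a slightly sharper form. There, the constant $\frac15$ is an unspecified $c>0$, and the numerator $e^{-5m}$ is the smaller number $e^{-16Dm}$, where $D\ge2$ is the maximum degree of $G$.

The proof of Theorem~\ref{thm1} in~\cite{M26} cuts the support into pieces, lifts cocycles to $\mathbb{R}$ in a series of cases, and then enumerates two families of dense subcomplexes. We keep its starting point, the vanishing of $H^1(\mathcal{T}_n,\mathbb{R})$. We replace the case analysis by the inequalities~\eqref{chain}, and we count the supports themselves rather than subcomplexes, so that no decomposition is needed.

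The closest precedent for~\eqref{chain} is in Jung's paper~\cite[Section 4.2]{jung}. For coefficient groups of odd order, Jung splits each vertex $v$ of the support according to the values of $f(v,\cdot)$ and compares the number of unknowns with the number of equations. That argument already gives the odd case of Lemma~\ref{sparse} below. Over $\mathbb{F}_2$, splitting by values does nothing, so we split along the components of a link instead. The conditions defining a NUG then come out of the case of equality. For a fixed odd $p$, Jung goes on to control supports with up to $\rho_p n^2$ edges, using determinant bounds and a rooted-forest estimate. The count in Section~\ref{seccount} reaches only logarithmic size, but it is elementary and does not involve $p$.

For Theorem~\ref{thm2}, we follow the second moment scheme of~\cite{M24,M26}, including its use of the Cauchy--Binet formula with a block triangular matrix. A rank argument replaces the explicit complexes and determinant evaluations of~\cite{M26}, and an orthonormal basis reduces the spectral analysis to a trace and a norm bound. The choice of this basis was suggested by the representation of determinantal processes as mixtures of projection processes~\cite{HKPV}. The only outside results we use are standard linear algebra and the classical facts recalled in the next section.

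\section{Preliminaries}

A \emph{triangle} is any $3$-element subset of $[n]$. A \emph{face} of a hypertree always means a triangular face, and we identify a hypertree with its set of faces. We write $M[A,B]$ for the submatrix of $M$ with row set $A$ and column set $B$, where $*$ stands for all rows or all columns.

A \emph{cochain} over a field is a function $g$ on ordered pairs of distinct vertices such that $g(u,v)=-g(v,u)$. It is a cocycle of $\mathcal{T}$ if
\[
(\delta g)(u,v,w)=g(u,v)+g(v,w)+g(w,u)
\]
vanishes on every face of $\mathcal{T}$. Orienting all simplices increasingly, we view $\delta$ as a real matrix with rows indexed by $\binom{[n]}{3}$ and columns indexed by $\binom{[n]}{2}$. Its $(\sigma,\tau)$ entry is $\pm1$ if $\tau\subset\sigma$, and $0$ otherwise.

Let $H$ be the column space of $\delta$. The $r=\binom{n-1}{2}$ columns indexed by $\binom{[n-1]}{2}$ form a basis of~$H$. For a set $Y$ of $r$ triangles, the minor of these columns with row set $Y$ is $\pm|H_1(Y,\mathbb{Z})|$ if $Y$ is a hypertree, and $0$ otherwise~\cite[Lemma 2]{kalai}. A change of basis multiplies all these minors by the same number. So if the columns of $U$ form any orthonormal basis of $H$, then
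\begin{equation}\label{law}
\mathbb{P}(\mathcal{T}_n=Y)=(\det U[Y,*])^2,
\end{equation}
since both sides sum to $1$, the right one by the Cauchy--Binet formula.

If $\delta_0$ is the coboundary matrix from vertices to edges, then $\delta\delta_0=0$ and $\delta^T\delta+\delta_0\delta_0^T=nI$. Hence $\delta\delta^T\delta=n\delta$, so the orthogonal projection onto $H$ is
\begin{equation}\label{proj}
UU^T=\frac1n\delta\delta^T.
\end{equation}
Its diagonal entries are $3/n$. For any set $F$ of triangles, a measure of the form~\eqref{law} satisfies $\mathbb{P}(F\subset\mathcal{T}_n)=\det\big((UU^T)[F,F]\big)$, see~\cite{lyons03}. Hadamard's inequality now gives the familiar bound
\begin{equation}\label{hadamard}
\mathbb{P}(F\subset\mathcal{T}_n)\le\left(\frac3n\right)^{|F|}.
\end{equation}

We also need two easy observations. The first one underlies~\cite{M26} as well.

\begin{lemma}\label{noreal}
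If $g$ is a real cocycle of a hypertree $\mathcal{T}$ on $[n]$ and $\suppr(g)$ has fewer than $n$ vertices, then $g=0$.
\end{lemma}
\begin{proof}
As $H_1(\mathcal{T},\mathbb{Z})$ is finite, $H^1(\mathcal{T},\mathbb{R})=0$, so $g(u,v)=a(v)-a(u)$ for some $a:[n]\to\mathbb{R}$. Taking $u$ outside $\suppr(g)$ shows that $a$ is constant.
\end{proof}

Let $S$ be a graph. A cochain $g$ supported in $E(S)$ is \emph{locally constant on $S$} if there is a function $h$ on $V(S)$ such that $g(v,x)=h(v)$ whenever $x$ is a neighbor of $v$ in $S$.

\begin{lemma}\label{locconst}
Let $S$ be a connected graph with at least one edge. Over a field of characteristic other than $2$, a non-zero locally constant cochain on $S$ exists if and only if $S$ is bipartite.
\end{lemma}
\begin{proof}
A function $h$ defines a cochain exactly when $h(u)=-h(v)$ for all edges $uv$ of $S$. If $S$ is bipartite, let $h$ be $1$ on one color class and $-1$ on the other. Otherwise, going around an odd cycle gives $2h=0$ on that cycle, and then $h=0$ everywhere by connectivity.
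\end{proof}

\section{Excluding small components -- The proof of Theorem~\ref{thm1}}

Call a subgraph $S$ of the complete graph on $[n]$ \emph{closed} in a hypertree $\mathcal{T}$ if no face of $\mathcal{T}$ contains exactly one edge of $S$.

Let $f\in Z^1(\mathcal{T},\mathbb{F}_p)$, and let $S$ be a component of $\suppr(f)$. Any two edges of a triangle meet, so a face that contains an edge of $S$ contains no edge of another component. Thus $f$ remains a cocycle if we set it to zero outside $E(S)$. In particular, $S$ is closed in $\mathcal{T}$.

\subsection{Components with at most one cycle}

\begin{lemma}\label{sparse}
Let $\mathcal{T}$ be a hypertree on $[n]$, let $f\in Z^1(\mathcal{T},\mathbb{F}_p)$, and let $S$ be a component of $\suppr(f)$ with $k<n$ vertices and $\ell\le k$ edges. Then $p=2$ and $S$ is a NUG.
\end{lemma}
\begin{proof}
By the remark above, we may assume that $\suppr(f)=S$. Call a face \emph{full} if its three edges all lie in $S$, and let $t$ be the number of full faces. Since $S$ has at most one cycle, $t\le1$.

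For $v\in V(S)$, define a graph $L_v$ on the neighbors of $v$ in $S$ by joining $x$ and $y$ if $\{v,x,y\}$ is a face which is not full. Let $c_v\ge1$ be the number of components of $L_v$. For a cochain $g$ supported in $E(S)$, the cocycle equation of such a face reads $g(v,x)=g(v,y)$. As $S$ is closed, it follows that, over any field, $g$ is a cocycle if and only if
\begin{enumerate}[(i)]
\item for each $v\in V(S)$, the function $g(v,\cdot)$ is constant on every component of $L_v$, and
\item $\delta g$ vanishes on the full faces.
\end{enumerate}

Among all real functions on the $2\ell$ oriented edges of $S$, those satisfying (i) form a space of dimension $\sum_v c_v$. Antisymmetry imposes $\ell$ linear equations on this space, and (ii) imposes $t$ more. By Lemma~\ref{noreal}, the only solution is $0$, so $\sum_v c_v\le\ell+t$.

On the other hand, if $\{v,x,y\}$ is a full face, then $f(v,y)-f(v,x)=f(x,y)\neq0$. Since $f$ satisfies (i), we get $c_v\ge2$, and likewise $c_x,c_y\ge2$. Altogether,
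\begin{equation}\label{chain}
k+3t\le\sum_{v\in V(S)}c_v\le\ell+t\le k+t.
\end{equation}
Therefore $t=0$, $\ell=k$, and every $L_v$ is connected.

So $S$ has exactly one cycle, and the cocycles supported in $E(S)$ are precisely the locally constant cochains on $S$. We apply Lemma~\ref{locconst} twice. There is no non-zero such cocycle over~$\mathbb{R}$, so the cycle is odd. There is one over $\mathbb{F}_p$, namely $f$, so $p=2$. Finally, if a vertex $v$ of degree $2$ lay on a $3$-cycle of $S$, then $L_v$ would consist of two isolated vertices. Hence $S$ is a NUG.
\end{proof}

\subsection{Counting components with several cycles}\label{seccount}

For a graph $S$ with degrees $(d_v)_{v\in V(S)}$, let
\[
w(S)=\prod_{uv\in E(S)}(d_u+d_v).
\]

\begin{lemma}\label{closedprob}
Let $S$ be a graph with $\ell$ edges whose vertex set is a proper subset of $[n]$. Then
\[
\mathbb{P}(S\text{ is closed in }\mathcal{T}_n)\le\left(\frac3n\right)^{\ell}w(S).
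\]
\end{lemma}
\begin{proof}
By Lemma~\ref{noreal}, the columns of $\delta[\mathcal{T}_n,E(S)]$ are linearly independent, so this matrix has a non-zero $\ell\times\ell$ minor. A non-zero term in the expansion of this minor assigns distinct faces $\sigma_\tau\supset\tau$ to the edges $\tau$ of $S$. If $S$ is closed, then $\sigma_{uv}$ contains a second edge of $S$, so its third vertex is a neighbor of $u$ or of $v$ in $S$. This leaves at most $w(S)$ possible assignments. By~\eqref{hadamard}, the $\ell$ triangles of a given assignment all lie in $\mathcal{T}_n$ with probability at most $(3/n)^\ell$.
\end{proof}

\begin{lemma}\label{weights}
Let $V$ be a set of size $k\ge 3$, and let $k\le\ell\le\binom k2$. The sum of $w(S)$ over all connected graphs $S$ on $V$ with $\ell$ edges is at most $4^\ell(4\ell)^kk^{3(\ell-k)}$.
\end{lemma}
\begin{proof}
The degrees are positive integers with sum $2\ell$, so there are at most $\binom{2\ell-1}{k-1}\le4^\ell$ degree sequences. Fix one of them, say $(d_v)_{v\in V}$.

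Every $S$ in the sum has a connected spanning subgraph with exactly one cycle. Orient this cycle cyclically, and orient the other edges of the subgraph towards it. This lists $k$ of the edges of $S$ as $\{u,\pi(u)\}$, $u\in V$, for some map $\pi:V\to V$. The graph $S$ is determined by $\pi$ and a list of the remaining $\ell-k$ edges. Summing over all maps and all lists, we see that the graphs with the given degrees contribute at most
\[
\Bigg(\prod_{u\in V}\sum_{v\in V}(d_u+d_v)\Bigg)\Bigg(\sum_{\{u,v\}\in\binom V2}(d_u+d_v)\Bigg)^{\ell-k}
=\Bigg(\prod_{u\in V}(kd_u+2\ell)\Bigg)\big(2\ell(k-1)\big)^{\ell-k}.
\]
The numbers $kd_u+2\ell$ have arithmetic mean $4\ell$, so their product is at most $(4\ell)^k$. Moreover, $2\ell(k-1)\le k^3$.
\end{proof}

\noindent\textbf{Completing the proof of Theorem~\ref{thm1}:}

Let $b=\frac15\log n$ and $C=48e$, and note that $C<e^5$. Suppose that $k<b$ and $\ell>k$. By Lemmas~\ref{closedprob} and~\ref{weights}, the expected number of connected graphs with $k$ vertices and $\ell$ edges that are closed in $\mathcal{T}_n$ is at most
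\[
\frac{n^k}{k!}\left(\frac3n\right)^\ell4^\ell(4\ell)^kk^{3(\ell-k)}\le C^k\left(\frac{Ck^3}{n}\right)^{\ell-k},
\]
where we used $4^k\le4^\ell$ and $\ell^k/k!\le e^\ell$. For large $n$, we have $Cb^3/n\le\frac12$, so the sum of these bounds over all $k<b$ and $\ell>k$ is at most
\[
\frac{2b^4C^{b+1}}{n}=2Cb^4\,n^{\frac15\log C-1}\longrightarrow0.
\]
Thus, with probability tending to $1$, no closed connected graph with fewer than $b$ vertices has more edges than vertices. This event does not refer to any prime. When it occurs, Lemma~\ref{sparse} applies to every component of $\suppr(f)$ with fewer than $b$ vertices, for all $p$ and all $f\in Z^1(\mathcal{T}_n,\mathbb{F}_p)$. Both parts of the theorem follow.\qed

\section{Finding small cocycles -- The proof of Theorem~\ref{thm2}}

\subsection{Reduction to two moment bounds}

We may assume that $V(G)=[m]$. Let $E=E(G)$, so $|E|=m$, and let $D$ be the maximum degree of $G$. Throughout this section, $n>\max(m,4D)$. A \emph{cherry} is a triangle that contains exactly two edges of $G$. All cherries are subsets of $[m]$, so the set $F$ below can be chosen independently of $n$.

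\begin{lemma}\label{cherries}
There is a set $F$ of $m$ cherries such that $\det\delta[F,E]\neq0$. For such an $F$, the triangles of any $F'\subset F$ together cover at least $|F'|$ vertices.
\end{lemma}
\begin{proof}
Let $g$ be a real cochain supported in $E$ such that $\delta g$ vanishes on all cherries. Let $x$ and $y$ be two neighbors of a vertex $v$. If they are not adjacent, then $\{v,x,y\}$ is a cherry, so $g(v,x)=g(v,y)$. If they are adjacent, then $vxy$ is the cycle of a NUG, so $v$ has a third neighbor $z$. As this cycle is unique in its component, $z$ is adjacent to neither $x$ nor $y$, and so $g(v,x)=g(v,z)=g(v,y)$. Hence $g$ is locally constant on each component of $G$, and $g=0$ by Lemma~\ref{locconst}. This shows that the rows of $\delta[*,E]$ indexed by cherries have rank $m$. Let $F$ index $m$ independent ones.

The rows of $\delta[F',E]$ are independent, so at least $|F'|$ of its columns are non-zero. That is, the vertices covered by $F'$ span at least $|F'|$ edges of $G$. No subgraph of $G$ has more edges than vertices, which gives the second claim.
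\end{proof}

Fix such an $F$. For an injection $\varphi:[m]\to[n]$, let $A_\varphi$ be the event that the faces of $\mathcal{T}_n$ containing an edge of $\varphi(G)$ are exactly the members of $\varphi(F)$. On this event, every face contains zero or two edges of $\varphi(G)$, so the indicator function of $\varphi(E)$ belongs to $Z^1(\mathcal{T}_n,\mathbb{F}_2)$.

Let $X_n$ be the number of injections $\varphi$ for which $A_\varphi$ occurs. In the next two subsections, we show that
\begin{align}
\mathbb{E}X_n&\ge(1-o(1))e^{-2m},\label{first}\\
\mathbb{E}X_n^2&\le(3(m+3))^m.\label{second}
\end{align}
Theorem~\ref{thm2} follows, since the Cauchy--Schwarz inequality then gives, for large $n$,
\[
\mathbb{P}(X_n>0)\ge\frac{(\mathbb{E}X_n)^2}{\mathbb{E}X_n^2}\ge\frac{(1-o(1))e^{-4m}}{(3(m+3))^m}\ge\frac{e^{-5m}}{(3(m+3))^m}.
\]

\subsection{The first moment}

Let $N$ be the set of all triangles that contain an edge of $G$, and let $N^c$ be the set of the other triangles. The measure~\eqref{measure} is invariant under permutations of $[n]$, so each $A_\varphi$ has the same probability as the event $\mathcal{T}_n\cap N=F$. There are $(1-o(1))n^m$ injections, so \eqref{first} is a consequence of the next lemma.

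\begin{lemma}
We have
\[
\mathbb{P}(\mathcal{T}_n\cap N=F)\ge n^{-m}\exp\left(-\frac{2m}{1-4D/n}\right).
\]
\end{lemma}
\begin{proof}
Let $H_0\subset H$ be the column space of $\delta[*,E]$. It has dimension $m$ by Lemma~\ref{cherries}, and its vectors vanish on $N^c$. Choose the orthonormal basis $U=(U_0\;U_1)$ of $H$ so that the $m$ columns of $U_0$ span $H_0$, and put $W=U_1[N,*]^TU_1[N,*]$. If $Y\subset N^c$ has $r-m$ elements, then $U[F\cup Y,*]$ is block triangular, because $U_0[Y,*]=0$. Summing~\eqref{law} over these sets $Y$ with the Cauchy--Binet formula, and using $U_1^TU_1=I$, we obtain
\begin{align}
\mathbb{P}(\mathcal{T}_n\cap N=F)&=(\det U_0[F,*])^2\sum_Y(\det U_1[Y,*])^2\nonumber\\
&=(\det U_0[F,*])^2\det(I-W).\label{factor}
\end{align}

The columns of $U_0$ and those of $\delta[*,E]$ are two bases of $H_0$, and the first is orthonormal. Hence
\[
(\det U_0[F,*])^2=\frac{(\det\delta[F,E])^2}{\det\big(\delta[*,E]^T\delta[*,E]\big)}\ge n^{-m},
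\]
as the numerator is a positive integer, and the denominator is at most $(n-2)^m$ by Hadamard's inequality.

To estimate the second factor in~\eqref{factor}, we bound the trace and the norm of the positive semidefinite matrix $W$. By~\eqref{proj}, each row of $U$ has squared length $3/n$. The columns of $U_0$ are $m$ unit vectors supported in $N$, and $|N|\le mn$. Thus
\[
\tr W=\frac{3|N|}{n}-m\le2m.
\]

The norm $\|W\|$ is the maximum of $\|U_1^Tx\|^2$ over the vectors $x$ supported in $N$ with $\|x\|\le1$. Subtracting from $x$ its projection onto $H_0$ preserves these conditions and does not change~$U_1^Tx$. So we may assume that $x\perp H_0$, which means that $\delta^Tx$ vanishes on $E$. An edge $uv\notin E$ lies in at most $2D$ triangles of $N$, since the third vertex has to be a neighbor of $u$ or of $v$ in $G$. A triangle of $N$ contains at most two edges outside $E$. By~\eqref{proj} and the Cauchy--Schwarz inequality,
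\[
\|U_1^Tx\|^2\le\|U^Tx\|^2=\frac1n\sum_{\tau\notin E}(\delta^Tx)_\tau^2\le\frac{2D}{n}\sum_{\tau\notin E}\ \sum_{\substack{\sigma\in N\\\sigma\supset\tau}}x_\sigma^2\le\frac{4D}{n}.
\]
Therefore $\|W\|\le4D/n<1$. Applying $\log(1-\lambda)\ge-\lambda/(1-\lambda)$ to the eigenvalues of $W$, we conclude that
\[
\log\det(I-W)\ge-\frac{\tr W}{1-\|W\|}\ge-\frac{2m}{1-4D/n}.\qedhere
\]
\end{proof}

\subsection{The second moment}

Let $\varphi$ and $\psi$ be injections whose images have $s$ vertices in common. The triangles of $\varphi(F)\cap\psi(F)$ use only these vertices, so there are at most $s$ of them by Lemma~\ref{cherries}. Thus $|\varphi(F)\cup\psi(F)|\ge2m-s$, and \eqref{hadamard} gives $\mathbb{P}(A_\varphi\cap A_\psi)\le(3/n)^{2m-s}$.

There are at most $n^m$ choices for $\varphi$. Given $\varphi$ and $s$, there are at most $\binom ms m^sn^{m-s}$ choices for~$\psi$. As in~\cite{M26}, the binomial theorem yields
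\[
\mathbb{E}X_n^2\le\sum_{s=0}^m\binom ms m^sn^{2m-s}\left(\frac3n\right)^{2m-s}=3^m(m+3)^m.
\]
This is~\eqref{second}, and the proof of Theorem~\ref{thm2} is complete.\qed

\end{document}
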